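\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Hb}{\overline{\mathbb{H}}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\An}{\mathcal{H}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\Gen}{\mathbf{L}}
\newcommand{\hatP}{\widehat{P}}
\newcommand{\Lm}{{\rm L}^2(m)}
\newcommand{\LR}{{\rm L}^2(\R,m)}
\newcommand{\Lr}{{\rm L}^2(\rho)}
\newcommand{\Lone}{{\rm L}^1(\rho)}

\title[Spectral decomposition of reflected L\'evy semigroups]{Frames of scale functions and the spectral decomposition of reflected L\'evy semigroups}
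\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We obtain a spectral decomposition for the semigroup of an arbitrary spectrally negative L\'evy process reflected at its infimum, and for its adjoint. It holds on the whole of the natural ${\rm L}^2$ space, at all times $t\geq0$, and it involves bounded transforms only. The generalized eigenfunctions are scale functions with a complex parameter. We show that they form a continuous frame with bounds $1$ and $21$, whatever the L\'evy triplet. We also determine the entire spectrum of the generator, prove a functional calculus with a universal constant, and represent the heat kernel. The expansion carries over to the killed process, with frame bounds $1$ and $3$. The proofs rest on an intertwining with the free L\'evy semigroup, which extends the method of images, and on a uniform bound for the harmonic potential of subordinators with a monotone L\'evy density. For the Caputo derivative of order $1<\alpha<2$, this removes the restrictions on the initial datum and on time from the expansion of Patie and Zhao, and the optimal frame bounds are $1$ and $\sin^{-2}(\frac{\pi}{2\alpha})$.
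\end{abstract}
\maketitle

\section{Introduction}
The Caputo derivative of order $1<\alpha<2$ belongs to a large family of one-sided non-local operators on the half-line, which serve as models for anomalous transport near a wall, for storage systems and for insurance reserves. Each of them gives rise to a Cauchy problem
\begin{equation}\label{eq:cauchy}
\begin{cases}
\partial_t u(t,x)=\Gen u(t,x), & t,x>0,\\
u(0,x)=f(x),
\end{cases}
\end{equation}
where, on smooth functions with the appropriate behavior at the origin,
\[
\Gen f(x)=af'(x)+\sigma^2f''(x)+\int_0^\infty\left(f((x-r)^+)-f(x)+rf'(x)\I_{\{r<1\}}\right)\Pi(dr)
\]
and $\Pi$ is a L\'evy measure. The solution is $P_tf$, where $P=(P_t)_{t\geq0}$ is the semigroup of a spectrally negative L\'evy process reflected at its infimum. The operator is encoded by the Laplace exponent $\psi$ of this process, and the Caputo derivative corresponds to $\psi(z)=z^\alpha$, see \cite{BKMSS}. Since $\Gen$ is not normal in general, the spectral theorem is not available for solving \eqref{eq:cauchy}.

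For $\psi(z)=z^\alpha$, Patie and Zhao \cite{PZ} showed that the negative reals are eigenvalues of $\Gen$ and that the corresponding Mittag-Leffler eigenfunctions satisfy an upper frame inequality. Their main result, \cite[Theorem 6.1]{PZ}, expands $P$, its adjoint $\hatP$ and the heat kernel along these eigenvalues. One of the two transforms in this expansion is unbounded. Accordingly, the formula for $P_tf$ requires $f$ to lie in the domain of that transform, or else $f$ to decay faster than exponentially and $t$ to exceed a threshold.

The same feature is present in the other results that we know of. Kuznetsov and Kwa\'snicki \cite{KK} treated stable processes killed on leaving the half-line, and Kwa\'snicki \cite{Kw} extended their work to a wide class of L\'evy processes with completely monotone jumps. In the non-symmetric case, their expansions of the semigroup are stated for holomorphic test functions with superexponential decay. In another direction, Patie, Savov and Zhao \cite{PSZ} and Patie and Sarkar \cite{PS} developed the intertwining method for self-similar semigroups. The representation in \cite{PS} holds on a dense domain when it is taken along the point spectrum. All these works rely on self-similarity or on complete monotonicity. Several of them allow jumps in both directions, which we do not consider here.

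Our purpose is to show that, when the jumps are one-sided, no structural assumption and no restriction on $f$ or $t$ is needed. Let $\theta\geq0$ be the largest real zero of $\psi$, let $m(dx)=e^{-\theta x}dx$, and let $Z^{(q)}$, $q\in\C$, be the second scale function of the process. Our main result, Theorem \ref{thm:main}, states that for all $f\in\Lm$ and $t\geq0$,
\begin{equation}\label{eq:intro}
P_tf=P_\infty f+\frac1{2\pi i}\int_{\Re w=\theta/2}e^{t\psi(w)}\,\Lap f(w)\,\J_w\,dw,\qquad \J_w=\frac{w\psi'(w)}{\psi(w)}Z^{(\psi(w))}.
\end{equation}
Here $\Lap$ is the Laplace transform, and $P_\infty$ is the projection on the constants if $\theta>0$ and is zero otherwise. A formula of this shape can be guessed from the resolvent. The point is that its transforms are bounded, with constants that do not depend on the process: the functions $\J_w$ satisfy both frame inequalities, with bounds $1$ and $21$. We deduce that the spectrum of $\Gen$ consists of $0$ and of the complement of $\psi(\{\Re z>\theta/2\})$, and that the norm of a rational function of $\Gen$ is at most $\sqrt{21}$ times its supremum on the spectrum. In the stable case the spectrum is a sector, of which the half-line used in \cite{PZ} is the axis, whereas \eqref{eq:intro} runs along its boundary. We prove that an expansion with bounded transforms cannot omit any point of this boundary.

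We follow \cite{PZ} in deriving the expansion from an intertwining relation and in describing it by continuous frames \cite{AAG}. However, our reference semigroup is that of the free L\'evy process, and our intertwining operator has a bounded right inverse, up to constants. Two other sources should be mentioned. Bayraktar and Nadtochiy \cite{BN} established a weak reflection principle for spectrally negative processes with a Gaussian component, under moment and regularity conditions. It is built on the function $e^{wx}-\psi'(w)W^{(\psi(w))}(x)$, where $W^{(q)}$ is the first scale function, and they note in \cite[Remark 1]{BN} that estimates of this function for complex $w$ are lacking. We show that it is the Laplace transform of a positive kernel, and we bound both marginals of this kernel. Next, the idea that the eigenvectors of a Toeplitz operator yield a similarity with a multiplication operator is central to the model of Yakubovich \cite{Y}, see also \cite{FGOY}. That theory concerns bounded smooth symbols, and its constants depend on the symbol.

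The paper proceeds as follows. Section \ref{sec:semigroup} introduces the semigroup and computes its resolvent. Section \ref{sec:inter} contains the intertwining relation and the main estimates. The frame property is proved in Section \ref{sec:frames} and the spectrum is identified in Section \ref{sec:spectrum}. In Section \ref{sec:main} we give the spectral decomposition and the heat kernel, and then turn to the killed process and to the stable case. An elementary inequality is left to the Appendix.

\subsection{Notations}
We set $\R_+=(0,\infty)$, and all Hilbert spaces are complex. The spectrum of a closed operator $T$ is $S(T)$, and $S_p(T)$, $S_c(T)$, $S_r(T)$ are its point, continuous and residual parts. The transpose of an operator between ${\rm L}^2$ spaces is taken with respect to the bilinear pairings $\int fg$.

Given $\theta\geq0$, we put
\[
c=\theta/2,\qquad \HH=\{z\in\C;\ \Re z>c\},\qquad \ell=c+i\R,
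\]
and we equip $\ell$ with the measure $\rho(dw)=\frac{d\xi}{2\pi}$, where $w=c+i\xi$. With $m(dx)=e^{-\theta x}dx$, the space $\Lm={\rm L}^2(\R_+,m)$ is identified with the subspace of $\LR$ of functions vanishing on $(-\infty,0)$. By Plancherel's theorem, $\Lap F(w)=\int_\R e^{-wx}F(x)dx$ defines a unitary map from $\LR$ onto $\Lr$. If $f\in\Lm$, then $\Lap f$ is also holomorphic on $\HH$, and
\begin{equation}\label{eq:eval}
|\Lap f(z)|\leq\frac{\|f\|}{\sqrt{2(\Re z-c)}},\qquad z\in\HH.
\end{equation}

\section{Laplace exponents and the reflected semigroup}\label{sec:semigroup}
Let $Y$ be a L\'evy process with no positive jumps, started from $x$ under $\Prob_x$. As usual, we exclude processes with monotone paths. This is our only standing assumption. For $\Re z\geq0$ we have $\E_0[e^{zY_t}]=e^{t\psi(z)}$, where
\[
\psi(z)=az+\sigma^2z^2+\int_0^\infty\left(e^{-rz}-1+rz\I_{\{r<1\}}\right)\Pi(dr).
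\]
On $[0,\infty)$ the function $\psi$ is strictly convex and tends to infinity, and we let $\theta$ be its largest zero. If $\theta=0$, then $\psi'(0+)\in[0,\infty)$ and $\int_0^\infty(r\wedge r^2)\Pi(dr)<\infty$. In all cases, the functions $\psi$, $\psi'$ and $\phi(z)=\psi(z)/z$ are therefore continuous on $\Hb$, and $\psi'(z)={\rm O}(1+|z|)$ there. The number $\mu=\phi(\theta)$ is non-negative and vanishes if $\theta>0$, and we can write
\begin{equation}\label{eq:LK}
\psi(z)=\mu z+\sigma^2z(z-\theta)+\int_0^\infty\psi_r(z)\Pi(dr),\qquad \psi_r(z)=e^{-rz}-1+z\int_0^re^{-\theta s}ds.
\end{equation}
For $z,w\in\Hb$, we set
\[
\kappa(z,w)=\frac{\psi(z)-\psi(w)}{z-w}=\int_0^1\psi'(sz+(1-s)w)ds,\qquad b(w)=\frac{\psi'(w)}{\phi(w)}.
\]
When $\theta=0$, the point $w=0$ is omitted from all statements involving $b(w)$.

The reflected process is $X_t=Y_t-\min(0,\inf_{s\leq t}Y_s)$. Its semigroup $P_tf(x)=\E_x[f(X_t)]$ is Feller on $[0,\infty)$, see \cite[Proposition VI.1]{Ber}, and we write $U_q=\int_0^\infty e^{-qt}P_tdt$.

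\begin{proposition}\label{prop:basic}
\begin{enumerate}
\item We have $\psi'(c)\geq0$ and $\Re\psi\leq\psi(c)\leq0$ on $\ell$. For $z\in\HH$ and $w\in\Hb$,
\begin{equation}\label{eq:univ}
\Re\kappa(z,w)\geq\kappa(\Re z,c)>0.
\end{equation}
Hence $\psi$ maps $\HH$ conformally onto a domain $D\supset\R_+$ with boundary $\Sigma=\psi(\ell)$.
\item On $\ell$, the function $\psi$ takes each value at most twice. For $w\in\ell\setminus\{0\}$, we have $\psi(w)\neq0$ and $|b(w)|\leq\sqrt8$.
\item $P$ extends to a strongly continuous contraction semigroup on $\Lm$. If $u>\theta$ and $q=\psi(u)$, then, for $f\in\Lm$ and $z\in\HH\setminus\{u\}$,
\begin{equation}\label{eq:res}
\Lap U_qf(z)=\frac1{\psi(z)-q}\left(\frac{\phi(z)}{\phi(u)}\Lap f(u)-\Lap f(z)\right).
\end{equation}
\end{enumerate}
\end{proposition}

The first item is the classical Noshiro--Warschawski argument. Formula \eqref{eq:res} is a transformed version of the known resolvent of $X$, see \cite{Pis}, and we derive it for completeness.

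\begin{proof}
Jensen's inequality gives $\psi_r'(c)=\int_0^re^{-2cs}ds-re^{-cr}\geq0$, so that $\psi'(c)\geq0$. The bound on $\Re\psi$ follows from $|\E_0[e^{wY_1}]|\leq\E_0[e^{cY_1}]$ and convexity. By \eqref{eq:LK} we have $\Re\psi'(z)\geq\psi'(\Re z)$, and $\psi'$ is strictly increasing on $[c,\infty)$. This gives \eqref{eq:univ}. Consequently $\psi$ is injective on $\HH$, the sets $\psi(\HH)$ and $\psi(\ell)$ are disjoint and, fixing $z$ in \eqref{eq:univ},
\begin{equation}\label{eq:growth}
\liminf_{|w|\to\infty,\ w\in\Hb}\frac{|\psi(w)|}{|w|}>0.
\end{equation}
Thus $\psi(\Hb)$ is closed, and the first item follows. The second one is proved in Appendix \ref{sec:app}.

For the third, start $Y$ at $0$, let $\mathbf e$ be an independent exponential time of rate $q$, and put $I=-\inf_{s\leq\mathbf e}Y_s$. By the Wiener--Hopf factorization \cite[Theorem 6.15 and Section 8.1]{Kyp}, the variable $Y_{\mathbf e}+I$ is exponential with rate $u$ and independent of $I$, and
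\[
\E_0[e^{-zI}]=\frac qu\,\frac{z-u}{\psi(z)-q},\qquad z>0.
\]
At time $\mathbf e$, the process $x+Y$ reflected at its infimum equals $Y_{\mathbf e}+I+(x-I)^+$. Let $f\in{\rm C}_c([0,\infty))$ and $g(x)=u\int_0^\infty e^{-us}f(x+s)ds$. Then $qU_qf(x)=\E_0[g((x-I)^+)]$, and so
\begin{equation}\label{eq:WH}
q\Lap U_qf(z)=\E_0[e^{-zI}]\,\Lap g(z)+g(0)\frac{1-\E_0[e^{-zI}]}{z}.
\end{equation}
Inserting $g(0)=u\Lap f(u)$ and $\Lap g(z)=u\frac{\Lap f(u)-\Lap f(z)}{z-u}$, we get \eqref{eq:res} for such $f$ and real $z>0$.

If $f\geq0$, letting $z\downarrow\theta$ yields $q\int U_qf\,dm=\int f\,dm-\mu\Lap f(u)/\phi(u)\leq\int f\,dm$. Since $P_tf=\lim_n(\frac ntU_{n/t})^nf$, Fatou's lemma gives $mP_t\leq m$, so $P_t$ is a contraction of $\Lm$. For $f\in{\rm C}_c([0,\infty))$ we have $\|P_tf-f\|^2\leq2\|f\|^2-2\Re\int\bar fP_tf\,dm\to0$ as $t\downarrow0$, which gives strong continuity. Finally, \eqref{eq:res} extends to $z\in\HH\setminus\{u\}$ by analyticity and to $f\in\Lm$ by \eqref{eq:eval}.
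\end{proof}

From now on, $\Gen$ is the generator of $P$ in $\Lm$, and $\hatP$ is the adjoint semigroup, with generator $\widehat\Gen$. As $P_t$ preserves real functions, $\hatP_t$ is also its transpose. If $\theta>0$, we let $P_\infty f=\theta\int_0^\infty f\,dm$ be the orthogonal projection on the constants. If $\theta=0$, we set $P_\infty=0$.

\section{Intertwining with the free semigroup}\label{sec:inter}
Let $Q_tF(x)=\E_x[F(Y_t)]$, $x\in\R$. Since $\Lap Q_tF=e^{t\psi}\Lap F$ on $\ell$, these operators form a strongly continuous semigroup of normal contractions of $\LR$.

\begin{theorem}\label{thm:inter}
\begin{enumerate}
\item There is a unique linear operator $\Lambda:\LR\to\Lm$ such that
\begin{equation}\label{eq:Lambda}
\Lap\Lambda F(z)=\phi(z)\int_\ell\frac{b(w)\Lap F(w)}{\psi(z)-\psi(w)}\rho(dw),\qquad z\in\HH,
\end{equation}
and $\|\Lambda\|\leq\sqrt3+\sqrt8<\sqrt{21}$.
\item For all $t\geq0$, we have $P_t\Lambda=\Lambda Q_t$.
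\item We have $P_\infty\Lambda=0$, and $\Lambda f=f-P_\infty f$ for all $f\in\Lm$.
\end{enumerate}
\end{theorem}

For $\psi(z)=z^2$ one finds $\Lambda F(x)=F(x)+F(-x)$, which is the method of images. In general, the mirror image of $x$ is replaced by two positive kernels. We first prove the estimate that controls them, then construct them, and finally deduce the theorem.

\subsection{A bound for harmonic potentials}
If $\varphi$ is the Laplace exponent of a subordinator $(\zeta_t)_{t\geq0}$, then $\varphi'/\varphi$ is the Laplace transform of $y\int_0^\infty\Prob(\zeta_t\in dy)\frac{dt}t$, that is, of $y$ times the harmonic potential measure studied in \cite{AJR}. The next lemma is the source of the uniformity in our results.

\begin{lemma}\label{lem:harm}
Let $\varphi(v)=a_0+a_1v+\int_0^\infty(1-e^{-vy})\nu(y)dy$ be a non-zero Bernstein function with $\nu$ non-increasing. Then $\varphi'/\varphi$ is the Laplace transform of a function $k$ on $\R_+$ with $0\leq k\leq2$.
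\end{lemma}

\begin{proof}
By Bernstein's theorem, the claim says that $\varphi'(v)/\varphi(v)$ and $2/v-\varphi'(v)/\varphi(v)$ are completely monotone. This property passes to pointwise limits, see \cite[Chapter 1]{SSV}. Let $\varphi_n$ have killing rate $a_0+1/n$, no drift, and L\'evy density
\[
\nu_n(y)=n\int_{1/n}^{2/n}\nu(y+s)ds+a_1n^2e^{-ny}.
\]
Then $\varphi_n\to\varphi$ on $\R_+$, and $\varphi_n'\to\varphi'$ by concavity. We may therefore assume that $a_0>0$, that $a_1=0$, and that $\nu$ is continuous, non-increasing and integrable on $[0,\infty)$.

Put $\lambda=a_0+\int_0^\infty\nu$ and $\tilde\nu(y)=y\nu(y)$, so that $\varphi=\lambda-\Lap\nu$ and $\varphi'=\Lap\tilde\nu$. As $\tilde\nu$ is bounded, the series $k=\sum_{n\geq0}\lambda^{-n-1}\nu^{*n}*\tilde\nu$ converges uniformly. Its sum is continuous and non-negative, has Laplace transform $\varphi'/\varphi$, and solves
\begin{equation}\label{eq:renewal}
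\lambda k(y)-\nu*k(y)=y\nu(y).
\end{equation}

We first bound the averages of $k$. Let $\delta(y)=y-\int_0^yk$. Integrating \eqref{eq:renewal} gives
\[
\lambda\delta(y)-\nu*\delta(y)=y\Big(\lambda-\int_0^y\nu\Big)\geq0.
\]
Hence $\delta\geq\lambda^{-n}\nu^{*n}*\delta$ for all $n$, and the right-hand side tends to $0$ locally uniformly. Thus $\int_0^yk\leq y$ for all $y$.

Now fix $T>0$ and let $y$ be a point where $k$ attains its maximum over $[0,T]$. Then $k(y)-k(y-s)\geq0$ and $\nu(s)\geq\nu(y)$ for $0\leq s\leq y$, so \eqref{eq:renewal} yields
\begin{align*}
y\nu(y)&\geq a_0k(y)+\int_0^y\big(k(y)-k(y-s)\big)\nu(s)ds\\
&\geq a_0k(y)+\nu(y)\Big(yk(y)-\int_0^yk\Big)\geq a_0k(y)+y\nu(y)\big(k(y)-1\big).
\end{align*}
Since $a_0>0$, this is impossible if $k(y)>2$.
\end{proof}

\begin{remark}
The constant $2$ cannot be replaced by a number smaller than $e-1$. Indeed, if $a_0=a_1=0$ and $\nu=\I_{(0,1)}$, then $k(y)=e^y-1$ on $(0,1)$.
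\end{remark}

\subsection{The image kernels}
\begin{lemma}\label{lem:kernels}
There are positive kernels $K(x,dy)$ and $M(x,dy)$ from $\R_+$ to $[0,\infty)$ such that, for distinct $z\in\HH$ and $w\in\Hb$,
\begin{align}
\iint e^{-zx-wy}K(x,dy)dx&=\frac1{z-w}-\frac{\psi'(w)}{\psi(z)-\psi(w)},\label{eq:K}\\
\iint e^{-zx-wy}M(x,dy)dx&=\frac{\phi(z)-\phi(w)}{\psi(z)-\psi(w)},\label{eq:M}
\end{align}
the integrals being absolutely convergent, and $\int e^{-cy}K(x,dy)\leq e^{cx}$. For $F\in\LR$, the functions $\mathsf KF(x)=\int F(-y)K(x,dy)$ and $\mathsf MF(x)=\int F(-y)M(x,dy)$ belong to $\Lm$, with
\begin{equation}\label{eq:KM}
\|\mathsf KF\|\leq\sqrt2\,\|F\I_{(-\infty,0)}\|,\qquad\|\mathsf MF\|\leq\|F\I_{(-\infty,0)}\|.
\end{equation}
\end{lemma}

\begin{proof}
Take first $z,w>c$ real. From \eqref{eq:LK},
\[
\kappa(z,w)=\psi'(c)+\sigma^2(z+w-2c)+\int_0^\infty\!\!\int_0^r\left(1-e^{-(z-c)s-(w-c)(r-s)}\right)ds\,e^{-cr}\Pi(dr).
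\]
As a function of $(z-c,w-c)$, this is the Laplace exponent of a bivariate subordinator killed at rate $\psi'(c)\geq0$. This subordinator is familiar from the theory of L\'evy trees \cite{DLG}. Multiplying its potential measure by $e^{c(x+y)}$, we see that $1/\kappa$ is the Laplace transform of a positive measure on $[0,\infty)^2$. The same is true of
\begin{align*}
\partial_w\kappa(z,w)&=\sigma^2+\int_0^\infty\!\!\int_0^r(r-s)e^{-zs-w(r-s)}ds\,\Pi(dr),\\
\frac{\phi(z)-\phi(w)}{z-w}&=\sigma^2+\int_0^\infty\!\!\int_0^re^{-zs-w(r-s)}ds\,\Pi((r,\infty))dr.
\end{align*}
The right-hand sides of \eqref{eq:K} and \eqref{eq:M} are the products of these two functions with $1/\kappa$. They are therefore the Laplace transforms of positive measures $K(dx,dy)$ and $M(dx,dy)$, and $M$ is symmetric. By monotone convergence the formulas remain true when one of $z,w$ equals $c$. By analyticity and dominated convergence they extend to $z\in\HH$ and $w\in\Hb$.

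We claim that the following inequalities between measures hold, where the subscript indicates the variable of integration:
\begin{align}
\int_ye^{-cy}K(dx,dy)&\leq e^{cx}dx,&\int_xe^{-cx}K(dx,dy)&\leq2e^{cy}dy,\label{eq:margK}\\
\int_ye^{-\theta y}M(dx,dy)&\leq dx,&\int_xe^{-\theta x}M(dx,dy)&\leq dy.\label{eq:margM}
\end{align}
For real $w\geq c$, the function $\frac1{\psi(z)-\psi(w)}=\frac1{z-w}\frac1{\kappa(z,w)}$ of $z>w$ is the Laplace transform of a positive measure. As $\psi'(c)\geq0$, taking $w=c$ in \eqref{eq:K} proves the first inequality in \eqref{eq:margK}. Taking $w=\theta$ in \eqref{eq:M} gives $\frac1z-\frac\mu{\psi(z)}$, which proves the first inequality in \eqref{eq:margM}. The second one follows by symmetry. Finally, at $z=c$ and $w=c+v$, the transform of $K$ equals $\varphi'(v)/\varphi(v)$, where
\[
\varphi(v)=\kappa(c,c+v)=\psi'(c)+\sigma^2v+\int_0^\infty(1-e^{-vy})\int_{(y,\infty)}e^{-cr}\Pi(dr)\,dy.
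\]
Lemma \ref{lem:harm} applies to $\varphi$ and gives the second inequality in \eqref{eq:margK}.

By the two inequalities on the left, we may disintegrate the measures as $K(x,dy)dx$ and $M(x,dy)dx$, with $\int e^{-cy}K(x,dy)\leq e^{cx}$ and $\int e^{-\theta y}M(x,dy)\leq1$. The Cauchy--Schwarz inequality then gives
\[
|\mathsf KF(x)|^2\leq e^{cx}\int|F(-y)|^2e^{cy}K(x,dy),\qquad|\mathsf MF(x)|^2\leq\int|F(-y)|^2e^{\theta y}M(x,dy).
\]
Integrating against $e^{-\theta x}dx$ and using the two inequalities on the right, we get \eqref{eq:KM}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:inter}}
Uniqueness follows from the injectivity of $\Lap$. For existence, define
\begin{equation}\label{eq:defL}
\Lambda^\dagger F=F\I_{\R_+}-\mathsf KF,\qquad\Lambda F=\Lambda^\dagger F+\mathsf M\Lap^{-1}(b\Lap F).
\end{equation}
By \eqref{eq:KM}, $\|\Lambda^\dagger F\|\leq\|F\I_{\R_+}\|+\sqrt2\|F\I_{(-\infty,0)}\|\leq\sqrt3\|F\|$. As $|b|\leq\sqrt8$ on $\ell$, we get $\|\Lambda\|\leq\sqrt3+\sqrt8$. Next, observe that
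\begin{equation}\label{eq:alg}
\frac{\phi(z)b(w)}{\psi(z)-\psi(w)}=\frac1{z-w}-\left(\frac1{z-w}-\frac{\psi'(w)}{\psi(z)-\psi(w)}\right)+b(w)\frac{\phi(z)-\phi(w)}{\psi(z)-\psi(w)}.
\end{equation}
If $\Lap F\in\Lone\cap\Lr$, then $F(x)=\int_\ell e^{wx}\Lap F(w)\rho(dw)$, and \eqref{eq:Lambda} follows from \eqref{eq:K}, \eqref{eq:M}, \eqref{eq:alg} and Fubini's theorem. Both sides of \eqref{eq:Lambda} are continuous in $F$, because $b/(\psi(z)-\psi)\in\Lr$ by \eqref{eq:univ}. This proves the first item.

Let $G(z)$ be the integral in \eqref{eq:Lambda}, let $u>\theta$ and $q=\psi(u)$. By \eqref{eq:res},
\[
\Lap U_q\Lambda F(z)=\phi(z)\frac{G(u)-G(z)}{\psi(z)-q}=\phi(z)\int_\ell\frac{b(w)}{\psi(z)-\psi(w)}\,\frac{\Lap F(w)}{q-\psi(w)}\rho(dw).
\]
Hence $U_q\Lambda F=\Lambda\int_0^\infty e^{-qt}Q_tF\,dt$ for all $q>0$. The second item follows by uniqueness of Laplace transforms and strong continuity.

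If $\theta>0$, then $\phi(\theta)=0$, and taking $z=\theta$ in \eqref{eq:Lambda} gives $P_\infty\Lambda=0$. It remains to compute $\Lambda f$ for $f\in\Lm$. By density it suffices to take $f(x)=xe^{-vx}$ with $v>0$, so that $\Lap f(w)=(w+v)^{-2}$. Fix $z\in\HH\setminus\{\theta\}$. By \eqref{eq:growth} we have $b(w)={\rm O}(|w|)$, and the integrand of $G(z)$ is ${\rm O}(|w|^{-2})$ at infinity in $\Hb$. We may thus close the contour to the right.

If $\theta>0$, the only poles are $z$ and $\theta$, and the residue of $b$ at $\theta$ is $\theta$. Therefore
\[
G(z)=\frac{\Lap f(z)}{\phi(z)}-\frac{\theta\Lap f(\theta)}{\psi(z)},
\]
that is, $\Lap\Lambda f(z)=\Lap f(z)-z^{-1}P_\infty f$. If $\theta=0$, then $\Re\phi=\Re\kappa(\cdot,0)\geq0$ on $\Hb$. For $\epsilon>0$, the function $b_\epsilon=\psi'/(\phi+\epsilon)$ is holomorphic on $\HH$ and continuous on $\Hb$, and $|b_\epsilon|\leq|b|$. With $b_\epsilon$ in place of $b$, the integral equals $\Lap f(z)/(\phi(z)+\epsilon)$. Letting $\epsilon\downarrow0$, dominated convergence gives $\Lap\Lambda f=\Lap f$. \qed

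\section{Eigenfunctions and frames}\label{sec:frames}
We recall the scale functions of $Y$ from \cite[Chapter 8]{Kyp}. Let $W$ be the continuous increasing function on $[0,\infty)$ with Laplace transform $1/\psi$. For $q\in\C$, the functions
\[
W^{(q)}=\sum_{n\geq0}q^nW^{*(n+1)},\qquad Z^{(q)}(x)=1+q\int_0^xW^{(q)}(y)dy
\]
are jointly continuous in $(q,x)\in\C\times[0,\infty)$ and, for $\Re z$ large enough,
\begin{equation}\label{eq:scale}
\Lap W^{(q)}(z)=\frac1{\psi(z)-q},\qquad\Lap Z^{(q)}(z)=\frac{\phi(z)}{\psi(z)-q}.
\end{equation}
For $w\in\ell$, we put
\[
\J_w=b(w)Z^{(\psi(w))},\qquad\J^\dagger_w=\psi'(w)W^{(\psi(w))}.
\]
For $g\in{\rm C}_c([0,\infty))$ and $h\in\Lone\cap\Lr$, the analysis and synthesis operators are
\[
\An g(w)=\int_0^\infty g(x)\J_w(x)m(dx),\qquad\Sy h(x)=\int_\ell h(w)\J_w(x)\rho(dw).
\]

\begin{theorem}\label{thm:frame}
\begin{enumerate}
\item For $w\in\ell$ and almost every $x>0$,
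\begin{equation}\label{eq:transm}
\J_w^\dagger(x)=e^{wx}-\int e^{-wy}K(x,dy),\qquad\J_w(x)=\J^\dagger_w(x)+b(w)\int e^{-wy}M(x,dy).
\end{equation}
For all $w\in\ell$ and $x\geq0$, we have $|\J^\dagger_w(x)|\leq2e^{cx}$ and
\begin{equation}\label{eq:Jbound}
|\J_w(x)|\leq2e^{cx}+\sqrt8\left(Z^{(\psi(c))}(x)-\phi(c)W^{(\psi(c))}(x)\right).
\end{equation}
\item $\Sy$ extends to the bounded operator $\Lambda\Lap^{-1}:\Lr\to\Lm$, and $\An$ extends to its transpose. For all $g\in\Lm$,
\begin{equation}\label{eq:frame}
\|g-P_\infty g\|^2\leq\int_\ell|\An g(w)|^2\rho(dw)\leq21\,\|g-P_\infty g\|^2.
\end{equation}
\item For all $t\geq0$, we have $\An\hatP_t=e^{t\psi}\An$. The range of $\An$ is the closed linear span in $\Lr$ of the functions $b/(q-\psi)$, $q\in D$.
\end{enumerate}
\end{theorem}

\begin{remark}
By \eqref{eq:frame}, the family $(\J_w)_{w\in\ell}$, completed by the constant $\sqrt\theta$ when $\theta>0$, is a continuous frame for $\Lm$ with bounds $1$ and $21$. As for the Fourier exponentials, we do not require its members to belong to the space. By the third item, the restriction of $\hatP_t$ to the kernel of $P_\infty$ is similar to the multiplication by $e^{t\psi}$ on an explicit closed subspace of $\Lr$.
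\end{remark}

\begin{proof}
The identities \eqref{eq:transm} follow by comparing Laplace transforms in \eqref{eq:K}, \eqref{eq:M} and \eqref{eq:scale}. In the same way, $\int e^{-cy}M(x,dy)$ equals the bracket in \eqref{eq:Jbound} for almost every $x$. This gives both bounds for almost every $x$, and then for all $x\geq0$ by continuity.

The right-hand side of \eqref{eq:Jbound} has a finite Laplace transform on $(c,\infty)$. Hence Fubini's theorem, \eqref{eq:scale} and \eqref{eq:Lambda} show that $\Sy h=\Lambda\Lap^{-1}h$ for $h\in\Lone\cap\Lr$. Fubini's theorem also gives $\int g\,\Sy h\,dm=\int h\,\An g\,d\rho$, so $\An$ extends to the transpose of $\Sy$. Since $P_\infty\Sy=0$, we have $\An P_\infty=0$, and the upper bound in \eqref{eq:frame} follows. For $f,g\in\Lm$, Theorem \ref{thm:inter}(3) gives
\[
\int_0^\infty f\,(g-P_\infty g)\,dm=\int_0^\infty g\,\Lambda f\,dm=\int_\ell\Lap f\,\An g\,d\rho.
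\]
Taking the supremum over $\|f\|=1$ proves the lower bound.

Theorem \ref{thm:inter}(2) reads $P_t\Sy=\Sy e^{t\psi}$, and its transpose is $\An\hatP_t=e^{t\psi}\An$. Finally, \eqref{eq:Lambda} says that, for $z\in\HH$, the operator $\An$ maps $x\mapsto e^{(\theta-z)x}$ to $\phi(z)b/(\psi(z)-\psi)$. These exponentials span a dense subspace of $\Lm$, the function $\phi$ has at most one zero in $\HH$, and the range of $\An$ is closed by \eqref{eq:frame}. This identifies the range.
\end{proof}

\section{The spectrum and the functional calculus}\label{sec:spectrum}
Recall that $D=\psi(\HH)$ and $\Sigma=\psi(\ell)=\partial D$, and let $\Omega=\C\setminus\overline D$. These three sets are symmetric about the real axis. The origin lies on $\Sigma$ if $\theta=0$, and in $D$ if $\theta>0$.

\begin{theorem}\label{thm:spec}
Let $N_\theta=\{0\}$ if $\theta>0$, and $N_\theta=\emptyset$ if $\theta=0$.
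\begin{enumerate}
\item We have $S(\Gen)=S(\widehat\Gen)=\Omega\cup\Sigma\cup N_\theta$. More precisely,
\begin{align*}
S_p(\Gen)&=\Omega\cup N_\theta,&S_c(\Gen)&=\Sigma,&S_r(\Gen)&=\emptyset,\\
S_p(\widehat\Gen)&=N_\theta,&S_c(\widehat\Gen)&=\Sigma,&S_r(\widehat\Gen)&=\Omega.
\end{align*}
For $q\in S_p(\Gen)$, the eigenspace of $\Gen$ is spanned by $Z^{(q)}$.
\item For every rational function $R$ which is bounded on $S(\Gen)$,
\[
\|R(\Gen)\|\leq\sqrt{21}\sup_{q\in S(\Gen)}|R(q)|.
\]
In particular, $\|(q-\Gen)^{-1}\|\leq\sqrt{21}/{\rm dist}(q,S(\Gen))$ for all $q\notin S(\Gen)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The bounded operators $T_q=q^{-1}P_\infty+\Sy(q-\psi)^{-1}\Lap$ on $\Lm$ depend holomorphically on $q$ in the connected set $D\setminus\{0\}$. By Theorem \ref{thm:inter} and $P_t1=1$, we have $T_q=U_q$ for $q>0$. Hence the identities
\[
T_q-U_1=(1-q)U_1T_q=(1-q)T_qU_1
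\]
hold throughout $D\setminus\{0\}$, which means that $T_q=(q-\Gen)^{-1}$ there.

By analytic continuation in $u$, formula \eqref{eq:res} holds for $T_{\psi(u)}$ whenever $u\in\HH\setminus\{\theta\}$. Put $\epsilon=\Re u-c$, and let $f\in\Lm$ be given by $\Lap f(z)=(z-u)/(z+\bar u-2c)^2$. Then $\|f\|^2=1/(2\epsilon)$, and letting $z\to u$ in \eqref{eq:res} gives $\Lap T_{\psi(u)}f(u)=-1/(4\epsilon^2\psi'(u))$. By \eqref{eq:eval},
\begin{equation}\label{eq:blow}
\|T_{\psi(u)}\|\geq\frac1{2(\Re u-c)|\psi'(u)|}.
\end{equation}
This tends to infinity as $u$ approaches any point of $\ell$, so $\Sigma\subseteq S(\Gen)$.

Let $q\in\Omega$. The function
\[
\frac{\phi(z)}{\psi(z)-q}=\frac1z\left(1+\frac q{\psi(z)-q}\right)
\]
is holomorphic on $\HH$, continuous on $\Hb$ and ${\rm O}(1/|z|)$ at infinity. By the Paley--Wiener theorem, $Z^{(q)}\in\Lm$. Then \eqref{eq:res} gives $U_1Z^{(q)}=(1-q)^{-1}Z^{(q)}$, that is, $\Gen Z^{(q)}=qZ^{(q)}$. If $\theta>0$, then $Z^{(0)}=1$ is also an eigenfunction.

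Conversely, suppose that $\Gen f=qf$ with $f\neq0$. Then $U_1f=(1-q)^{-1}f$, and \eqref{eq:res} shows that $(\psi-q)\Lap f$ is a constant multiple of $\phi$. Thus $f$ is a multiple of $Z^{(q)}$. Now $Z^{(q)}\notin\Lm$ when $q=\psi(w)$ with $w\in\ell$. Indeed, if $w=0$, then $\theta=0$ and $Z^{(q)}=1$. If $w\neq0$, then $\phi(w)\neq0$ and $\psi(w+\epsilon)-q={\rm O}(\epsilon)$ as $\epsilon\downarrow0$, so that $\phi/(\psi-q)$ violates \eqref{eq:eval}. This determines $S(\Gen)$ and $S_p(\Gen)$.

If $\widehat\Gen g=qg$, then $(e^{t\psi}-e^{tq})\An g=0$ for all $t\geq0$, by Theorem \ref{thm:frame}(3). As $\psi\neq q$ almost everywhere on $\ell$, we get $\An g=0$, and $g=P_\infty g$ by \eqref{eq:frame}. Moreover $P_\infty P_t=P_\infty$ by Theorem \ref{thm:inter}, so that $\hatP_t1=1$ if $\theta>0$. Hence $S_p(\widehat\Gen)=N_\theta$. The rest of the first item follows, since $q-\Gen$ has dense range if and only if $\bar q\notin S_p(\widehat\Gen)$, and likewise with $\Gen$ and $\widehat\Gen$ exchanged.

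Finally, a rational function $R$ bounded on the unbounded set $S(\Gen)$ is finite at infinity and has its poles in $D\setminus\{0\}$. Differentiating $T_q$ in $q$, and using partial fractions and Theorem \ref{thm:inter}(3), we get
\[
R(\Gen)=R(0)P_\infty+\Sy(R\circ\psi)\Lap.
\]
The operator $R(\Gen)$ commutes with the orthogonal projection $P_\infty$. It acts as the scalar $R(0)$ on the range of $P_\infty$, and its norm on the kernel of $P_\infty$ is at most $\sqrt{21}\sup_\Sigma|R|$.
\end{proof}

\section{Spectral representation, heat kernel and special cases}\label{sec:main}
\subsection{Expansions of $P$ and $\hatP$ and the heat kernel}
We can now state our main result. In its first item, the integrals are the limits in $\Lm$ of the integrals over $\{|\Im w|\leq n\}$ as $n\to\infty$.

\begin{theorem}\label{thm:main}
Let $Y$ be any spectrally negative L\'evy process whose paths are not monotone.
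\begin{enumerate}
\item For all $f,g\in\Lm$ and all $t\geq0$,
\begin{align}
P_tf(x)&=P_\infty f+\int_\ell e^{t\psi(w)}\Lap f(w)\,\J_w(x)\,\rho(dw),\label{eq:P}\\
\hatP_tg(y)&=P_\infty g+\int_\ell e^{t\psi(w)}\An g(w)\,e^{\bar wy}\,\rho(dw).\label{eq:Phat}
\end{align}
Here $\Lap$ is an isometry, and $\Sy$ and $\An$ have norm at most $\sqrt{21}$.
\item If $t>0$ is such that $e^{t\psi}\in\Lone$, then, for every $x\geq0$, the law of $X_t$ under $\Prob_x$ has the Lebesgue density
\begin{equation}\label{eq:heat}
P_t(x,y)=\theta e^{-\theta y}+\int_\ell e^{t\psi(w)}\J_w(x)e^{-wy}\rho(dw).
\end{equation}
The integral converges absolutely and locally uniformly in $(x,y)\in[0,\infty)^2$.
\item If $\Re\psi(w)/\log|w|\to-\infty$ as $|w|\to\infty$ on $\ell$, then \eqref{eq:heat} holds for all $t>0$. Moreover, for $i\in\{0,1\}$ and $j,k\geq0$, the derivative $\partial_x^i\partial_y^j\partial_t^kP_t(x,y)$ exists, is continuous on $\R_+^3$ and may be computed under the integral sign.
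\item The curve $\Sigma$ is minimal in the following sense. Suppose that $P_t-P_\infty=Ae^{tN}B$ for all $t>0$, where $A$ and $B$ are bounded and $N$ is a normal operator on some Hilbert space with $S(N)\subseteq\Omega\cup\Sigma$. Then $\Sigma\subseteq S(N)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:inter},
\[
P_tf=P_t(P_\infty f+\Lambda f)=P_\infty f+\Lambda Q_tf=P_\infty f+\Sy e^{t\psi}\Lap f.
\]
The truncations of $e^{t\psi}\Lap f$ belong to $\Lone\cap\Lr$ and converge in $\Lr$, so Theorem \ref{thm:frame}(2) gives \eqref{eq:P}. Since $\theta-w=\bar w$ on $\ell$, the transpose of $\Lap:\Lm\to\Lr$ maps $h$ to $y\mapsto\int_\ell h(w)e^{\bar wy}\rho(dw)$. Transposing \eqref{eq:P} therefore gives \eqref{eq:Phat}.

Let $e^{t\psi}\in\Lone$ and $f\in{\rm C}_c([0,\infty))$. By \eqref{eq:Jbound}, the integrals in \eqref{eq:P} and \eqref{eq:heat} converge absolutely and locally uniformly. Both sides of \eqref{eq:P} are then continuous in $x$, so they agree for every $x\geq0$, and Fubini's theorem yields the second item. Under the assumption of the third item, $e^{t\psi}$ decays on $\ell$ faster than any power, locally uniformly in $t>0$. Differentiation in $t$ and $y$ produces factors of polynomial growth, and $|\partial_x\J_w(x)|=|w\J^\dagger_w(x)|\leq2|w|e^{cx}$. The third item follows by dominated convergence.

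For the last item, note that $S(N)\subseteq S(\Gen)\subseteq\{\Re q\leq0\}$. Taking Laplace transforms in $t$ gives $T_q-q^{-1}P_\infty=A(q-N)^{-1}B$ for $q>0$, and then for $q\in D\setminus\{0\}$ by analyticity. If a point of $\Sigma$ were outside $S(N)$, then $T_q$ would stay bounded near it, since $0\notin\Sigma$ when $P_\infty\neq0$. This contradicts \eqref{eq:blow}.
\end{proof}

\subsection{The killed semigroup}
Let $P^\dagger_tf(x)=\E_x[f(Y_t);\ \inf_{s\leq t}Y_s\geq0]$. This semigroup is dominated by $P$, and it is a strongly continuous contraction semigroup on $\Lm$. For one-sided jumps, the next result dispenses with the complete monotonicity and with the analytic test functions required in \cite{KK,Kw}.

\begin{theorem}\label{thm:killed}
For all $t\geq0$ and $f\in\Lm$, we have in $\Lm$
\[
P_t^\dagger f(x)=Q_tf(x)-\int Q_tf(-y)K(x,dy)=\int_\ell e^{t\psi(w)}\Lap f(w)\,\J^\dagger_w(x)\,\rho(dw).
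\]
Moreover, $(\J^\dagger_w)_{w\in\ell}$ is a continuous frame for $\Lm$ with bounds $1$ and $3$.
\end{theorem}

\begin{proof}
With the notation of \eqref{eq:WH}, the resolvent of $P^\dagger$ is given by $qU^\dagger_qf(x)=\E_0[g(x-I);I\leq x]$. Only the first term of \eqref{eq:WH} remains, so that
\[
\Lap U_q^\dagger f(z)=\frac{\Lap f(u)-\Lap f(z)}{\psi(z)-q}.
\]
If $\Lap F\in\Lone\cap\Lr$, then \eqref{eq:K} shows that the operator $\Lambda^\dagger$ of \eqref{eq:defL} satisfies
\[
\Lap\Lambda^\dagger F(z)=\int_\ell\frac{\psi'(w)\Lap F(w)}{\psi(z)-\psi(w)}\rho(dw),\qquad\Lambda^\dagger F=\int_\ell\Lap F(w)\J_w^\dagger\,\rho(dw).
\]
The computation proving Theorem \ref{thm:inter}(2), with $1$ and $\psi'$ in place of $\phi$ and $b$, gives $P_t^\dagger\Lambda^\dagger F=\Lambda^\dagger Q_tF$ for such $F$, and then for all $F$ by density. By \eqref{eq:KM}, we have $\Lambda^\dagger f=f$ for $f\in\Lm$. Hence $P^\dagger_tf=\Lambda^\dagger Q_tf$, which gives both formulas. Since $\|\Lambda^\dagger\|\leq\sqrt3$, the frame bounds follow as in the proof of \eqref{eq:frame}.
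\end{proof}

\subsection{The Caputo derivative}
We return to the setting of \cite{PZ}, namely $\psi(z)=z^\alpha$ with $1<\alpha<2$. Then $\theta=0$, $b=\alpha$ and $Z^{(q)}(x)=E_\alpha(qx^\alpha)$, where $E_\alpha(z)=\sum_{n\geq0}z^n/\Gamma(\alpha n+1)$. We write $p_t$ for the density of $Y_t$ under $\Prob_0$ and, with $\gamma=\pi(\alpha-1)$,
\[
\lambda_\alpha(y)=\frac{\alpha\sin\gamma}\pi\,\frac{y^{\alpha-1}}{y^{2\alpha}+2y^\alpha\cos\gamma+1},\qquad y>0.
\]

\begin{theorem}\label{thm:stable}
\begin{enumerate}
\item The spectrum of $\Gen$ is the sector $\{-re^{i\beta};\ r\geq0,\ |\beta|\leq\frac\pi2(2-\alpha)\}$, and the point spectrum is its interior. For all $f\in{\rm L}^2(\R_+)$ and $t\geq0$, we have in ${\rm L}^2(\R_+)$
\[
P_tf(x)=\frac\alpha{2\pi}\int_\R e^{t(i\xi)^\alpha}\Lap f(i\xi)\,E_\alpha((i\xi x)^\alpha)\,d\xi.
\]
\item The optimal constants in \eqref{eq:frame} are $1$ and $\sin^{-2}(\frac\pi{2\alpha})$.
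\item We have $P_t(x,y)=p_t(y-x)+\int_0^\infty p_t(y+xv)\lambda_\alpha(v)dv$. For every $f\in{\rm L}^2(\R_+)$, the function $(t,x)\mapsto P_tf(x)$ belongs to ${\rm C}^\infty(\R_+^2)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first item is a case of Theorems \ref{thm:spec} and \ref{thm:main}. For the others we use the classical identity
\begin{equation}\label{eq:ML}
\alpha E_\alpha(x^\alpha)=e^x+\int_0^\infty e^{-xy}\lambda_\alpha(y)dy,\qquad\Re x\geq0.
\end{equation}
For $x>0$ it is obtained by inverting the Laplace transform $\alpha z^{\alpha-1}/(z^\alpha-1)$ along a Hankel contour, and it extends by analyticity and continuity. It shows that
\[
\Lambda F(x)=F(x)+\int_0^\infty F(-xy)\lambda_\alpha(y)dy.
\]
Hence $\|\An g\|^2=\|g\|^2+\|T^*g\|^2$, where $Tf(x)=\int_0^\infty f(xy)\lambda_\alpha(y)dy$ on ${\rm L}^2(\R_+)$. By the Mellin transform, $T$ is unitarily equivalent to the multiplication by
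\[
\int_0^\infty y^s\lambda_\alpha(y)dy=\frac{\sin(\gamma s/\alpha)}{\sin(\pi s/\alpha)},\qquad\Re s=-\tfrac12.
\]
This function is continuous and vanishes at infinity. As $\lambda_\alpha\geq0$, its modulus is largest at $s=-\frac12$, where it equals $\cot\frac\pi{2\alpha}$. This proves the second item.

For $f\in{\rm C}_c([0,\infty))$, both sides of $P_tf=\Lambda Q_tf$ are continuous in $x$, which gives the formula for $P_t(x,y)$. Thus, for $f\in{\rm L}^2(\R_+)$ and $t,x>0$,
\[
P_tf(x)=Q_tf(x)+\int_0^\infty Q_tf(-y)\,x^{-1}\lambda_\alpha(y/x)\,dy.
\]
The function $(t,x)\mapsto Q_tf(x)$ is smooth, and each of its derivatives is bounded in $x$, locally uniformly in $t>0$. Moreover $|\partial_x^n(x^{-1}\lambda_\alpha(y/x))|\leq C_nx^{-n-1}\lambda_\alpha(y/x)$. We may therefore differentiate under the integral sign any number of times.
\end{proof}

\begin{remark}
The heat kernel formula of \cite[Theorem 6.1]{PZ} is recovered by rotating the two halves of $\ell$ in \eqref{eq:heat} onto the rays $\arg w=\pm\pi/\alpha$. In the sectors swept, $|e^{tw^\alpha}|\leq e^{t|w|^\alpha\cos(\pi\alpha/2)}$, and $|E_\alpha(w^\alpha x^\alpha)|\leq E_\alpha(|w|^\alpha x^\alpha)\leq e^{|w|x}$ by \eqref{eq:ML}. The rotation is thus legitimate, and it gives
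\[
P_t(x,y)=\frac\alpha\pi\int_0^\infty e^{-tq^\alpha}E_\alpha(-q^\alpha x^\alpha)\,e^{-qy\cos\frac\pi\alpha}\sin\left(\tfrac\pi\alpha-qy\sin\tfrac\pi\alpha\right)dq.
\]
By Theorem \ref{thm:main}(4), no expansion along the real eigenvalues alone can have bounded transforms. We also note that, in the stable case, the positivity of the kernel $M$ amounts to a complete monotonicity property of Mittag-Leffler functions due to Simon \cite{Sim}.
\end{remark}

\appendix
\section{The Laplace exponent on the line $\ell$}\label{sec:app}
We prove Proposition \ref{prop:basic}(2). The main step concerns the functions $\psi_r$ in \eqref{eq:LK}.

\begin{lemma}\label{lem:atom}
Let $r>0$ and $w=c+i\xi$. Then $\Re\psi_r(w)\leq0$, the function $\xi\mapsto\Im\psi_r(w)$ is odd and strictly increasing, and $|w\psi_r'(w)|\leq2|\psi_r(w)|$.
\end{lemma}

\begin{proof}
Replacing $(c,\xi)$ by $(rc,r\xi)$, we may take $r=1$, and by conjugation we may take $\xi\geq0$. Consider the non-negative numbers
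\[
s=\frac{\sinh c}c-1,\qquad h=\cosh c-1,\qquad A=1-\cos\xi,\qquad B=\xi-\sin\xi,
\]
with $s=0$ if $c=0$. A direct computation gives
\[
e^c\psi_1(w)=-(h+A)+i(s\xi+B),\qquad|e^c\psi_1'(w)|^2=s^2+2(1+s)A.
\]
The first two claims follow. The last one becomes
\begin{equation}\label{eq:five}
c^2s^2+2Ac\sinh c+s^2\xi^2+2s\xi^2A+2\xi^2A\leq4(h+A)^2+4(s\xi+B)^2.
\end{equation}
We bound four of the terms on the left.
\begin{itemize}
\item As $e^{-c}\geq1-c$, we have $cs=\sinh c-c\leq h$, so $c^2s^2\leq h^2$.
\item As $c\leq2\sinh\frac c2$, we have $c\sinh c\leq2h\sqrt{1+h/2}\leq2h+h^2/2$. Since $A\leq2$, this gives $2Ac\sinh c\leq4hA+2h^2$.
\item The function $\xi-\frac{3\sin\xi}{2+\cos\xi}$ vanishes at $0$ and has derivative $\big(\frac{1-\cos\xi}{2+\cos\xi}\big)^2$. Hence $\xi A\leq3B$, and $2s\xi^2A\leq6s\xi B$.
\item With $\chi=e^{-i\xi}-1+i\xi=-A+iB$, we have $i\xi(1-e^{-i\xi})=\chi+e^{-i\xi}\bar\chi$. Taking squared moduli gives $2\xi^2A\leq4A^2+4B^2$.
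\end{itemize}
The left-hand side of \eqref{eq:five} is therefore at most $3h^2+4hA+4A^2+s^2\xi^2+6s\xi B+4B^2$, which does not exceed the right-hand side.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:basic}(2)]
On $\ell$ we have $\sigma^2w(w-\theta)=-\sigma^2|w|^2$, and $\mu w=i\mu\xi$ because $\mu c=0$. If $\Pi\neq0$, then $\Im\psi$ is strictly increasing along $\ell$ by Lemma \ref{lem:atom}. If $\Pi=0$, then $\psi$ is a polynomial of degree $2$ and $\Re\psi(w)=-\sigma^2|w|^2$ on $\ell$. In both cases each value is taken at most twice, and $\psi(w)\neq0$ for $\xi\neq0$. Also $\psi(c)<0$ if $c>0$.

Now let $\xi\geq0$, the other case following by conjugation. Let $\chi$ be any of the functions $\mu z$, $\sigma^2z(z-\theta)$ and $\psi_r(z)$. Then $\chi(w)$ lies in the quadrant $\{\Re z\leq0\leq\Im z\}$, and
\[
|w\chi'(w)|\leq2|\chi(w)|\leq2\left(\Im\chi(w)-\Re\chi(w)\right).
\]
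This is immediate for the first two functions, and it is Lemma \ref{lem:atom} for the third. Summing according to \eqref{eq:LK}, we obtain
\[
|w\psi'(w)|\leq2\left(\Im\psi(w)-\Re\psi(w)\right)\leq\sqrt8\,|\psi(w)|.\qedhere
\]
\end{proof}

\end{document}
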